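\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\pcal}{\mathcal{P}}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of scaling asymptotics on Grauert tubes]{A short proof of the scaling asymptotics for Szeg\H{o} kernels on Grauert tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the Szeg\H{o} projector of a Grauert tube boundary and let $D$ generate the geodesic flow there. Chang and Rabinowitz obtained near-diagonal scaling asymptotics for the smoothed spectral projections of $\Pi D\Pi$, and for smoothed sums of complexified Laplace eigenfunctions. We reprove both expansions, to all orders and with all derivatives, without a parametrix for the wave group. Once the geodesic flow is factored out, the wave group solves a linear ordinary differential equation in a Banach algebra. Taylor's formula in time then leaves a double integral, which is evaluated by Fourier inversion.
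\end{abstract}

\maketitle

\tableofcontents

\section{Statement of main results}

Let $M$ be a closed, real analytic Riemannian manifold of dimension $m$, with Grauert tube function $\sqrt\rho$. Fix a radius $0<\tau<\tau_{\max}$ and write $X=\partial M_\tau=\{\sqrt\rho=\tau\}$. We denote by $\Pi\colon L^2(X)\to H^2(X)$ the Szeg\H{o} projector, by $G^t$ the geodesic flow on $X$, and by $\Xi$ its generator, and we put $D=\frac1i\Xi$. Normalizations are fixed in Section~\ref{sec:background}.

Let $\chi(s)=\int\hat\chi(t)e^{its}\,dt$, where $\hat\chi\in C_c^\infty(\R)$ and $\hat\chi(0)=1$. The subject of this paper is the kernel of
\begin{equation}\label{eq:pcl}
\Pi_{\chi,\lambda}=\chi(\Pi D\Pi-\lambda)\,\Pi=\int_\R\hat\chi(t)\,e^{-it\lambda}\,e^{it\Pi D\Pi}\,\Pi\,dt
\end{equation}
near a point $p\in X$, as $\lambda\to+\infty$. We assume that
\begin{equation}\label{eq:noperiod}
G^tp\neq p\quad\text{for all } t\in\supp\hat\chi\setminus\{0\}.
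\end{equation}
This holds for every $\chi$ if $p$ is not periodic, and for every $p$ if $\hat\chi$ is supported in a small interval $[-\epsilon,\epsilon]$, as in \cite[Section~2.4]{CR1} and \cite{Pa}.

\begin{Def}\label{def:coords}
Holomorphic coordinates $(z_0,u)\in\Cx\times\Cx^{m-1}$ centered at $p$ are \emph{Heisenberg coordinates} if
\begin{equation}\label{eq:normalform}
\rho-\tau^2=-\Imp z_0+|u|^2+O\big(|z_0||u|+|z_0|^2+|u|^3\big).
\end{equation}
We then use $\theta=\Rep z_0$ and $u$ as coordinates on $X$.
\end{Def}

The Folland--Stein coordinates used in \cite{CR1} have this form \cite[(18.4)]{FS}. For $Z=(\theta,u;\phi,v)\in(\R\times\Cx^{m-1})^2$, define the model phase $\psi_0$ by
\begin{equation}\label{eq:psi0}
i\psi_0(Z)=\frac i2(\theta-\phi)-\frac{|u|^2}2-\frac{|v|^2}2+u\cdot\bar v .
\end{equation}

\begin{Th}[Scaling asymptotics for $\Pi_{\chi,\lambda}$; Chang--Rabinowitz \cite{CR1}]\label{th:1}
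In Heisenberg coordinates centered at $p$, there are polynomials $P_j(Z)$ such that, for every $N$,
\begin{multline*}
\Pi_{\chi,\lambda}\Big(\frac\theta\lambda,\frac u{\sqrt\lambda};\frac\phi\lambda,\frac v{\sqrt\lambda}\Big)\\
=\frac{C_m}\tau\Big(\frac\lambda\tau\Big)^{m-1}e^{i\psi_0(Z)/\tau}
\bigg(1+\sum_{j=1}^N\lambda^{-\frac j2}P_j(Z)+\lambda^{-\frac{N+1}2}R_N(Z,\lambda)\bigg).
\end{multline*}
Here $C_m=(2\pi)^{1-m}/(m-1)!$, and $R_N$ and all its derivatives in $Z$ are bounded on bounded sets, uniformly as $\lambda\to+\infty$.
\end{Th}

Up to a constant and a dilation, $e^{i\psi_0/\tau}$ is the level one Szeg\H{o} kernel of the reduced Heisenberg group, which is also the scaling limit for positive line bundles \cite{BSZ}.

The same argument gives the second theorem of \cite{CR1}. Let $\varphi_j$ be an orthonormal basis of $L^2(M)$ with $\Delta\varphi_j=\lambda_j^2\varphi_j$, let $\varphi_j^\Cx$ be the holomorphic extensions, and set
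\[
P_{\chi,\lambda}(x,y)=\sum_{j}\chi(\lambda_j-\lambda)\,e^{-2\tau\lambda_j}\,\varphi_j^\Cx(x)\,\overline{\varphi_j^\Cx(y)},\qquad x,y\in X.
\]

\begin{Th}[Scaling asymptotics for $P_{\chi,\lambda}$; Chang--Rabinowitz \cite{CR1}]\label{th:2}
The kernel $P_{\chi,\lambda}$ has an expansion of the same form, with the same remainder estimates, in which $\frac{C_m}\tau(\frac\lambda\tau)^{m-1}$ is replaced by $C\tau^{-m}\lambda^{\frac{m-1}2}$. The constant $C>0$ depends only on $M$, $\tau$ and $p$.
\end{Th}

\begin{Rem}\label{rem:statement}
These statements correct the printed ones in three places.

(i) The exponent in the first theorem of \cite{CR1} is printed with $v\cdot\bar u$. The restatement that follows it there has $u\cdot\bar v$, as holomorphy in the first variable requires.

(ii) The introduction of \cite{CR1} asks only that $\hat\chi$ have compact support, but a condition such as \eqref{eq:noperiod} is needed. On the round $S^2$, symmetry shows that $\Pi D\Pi$ acts on harmonics of degree $k$ by a scalar $\mu_k\le k$, and that $\Pi_{\chi,\mu_k}(p,p)\ge\chi(0)(2k+1)/\operatorname{vol}X$ when $\chi\ge0$. If the support of $\hat\chi$ is unrestricted, then $\chi(0)$ can be arbitrarily large, so no leading constant independent of $\chi$ is possible.

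(iii) The constant in Theorem~\ref{th:2} must be allowed to depend on $\tau$ and $p$; see Remark~\ref{rem:constant}.
\end{Rem}

\subsection{Comparison to the earlier proof}

The proof in \cite{CR1} starts from Zelditch's theorem \cite[Propositions~5.3 and~7.1]{Z20} that the wave group is a dynamical Toeplitz operator $\Pi\hat\sigma_t(G^t)^*\Pi$. Inserting a parametrix for each copy of $\Pi$ gives an oscillatory integral in $2m+2$ variables. This is localized, expanded by stationary phase in four variables, and integrated against a Gaussian in the others.

We use no description of the wave group as a Fourier integral operator. We write
\[
e^{it\Pi D\Pi}\,\Pi=e^{itD}\,V(t).
\]
On the circle bundle of a positive line bundle, $D$ commutes with $\Pi$ and $V(t)=\Pi$ is constant. On a Grauert tube $V$ is not constant, but it is smooth in operator norm, because the flow preserves the contact form. This allows us to replace $V$ by its Taylor polynomial at $t=0$, whose coefficients are polynomials in $D$ and $\Pi$. Only the scalar integrals in time and frequency remain.

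For Theorem~\ref{th:1} we quote the basic, time-independent properties of Toeplitz operators and the Calder\'on--Vaillancourt theorem. The former are themselves proved by complex stationary phase, and they also underlie Zelditch's theorem. Everything that involves $t$ or $\lambda$ is proved here.

\subsection{Related results}

The method of \cite{CR1} was extended to a neighborhood of the graph of the flow in \cite{CR2}. Paoletti \cite{Pa} gave a detailed account of it, determined the constant in Theorem~\ref{th:1}, bounded the degrees of the $P_j$, and allowed $Z$ to grow with $\lambda$. Gallivanone and Paoletti \cite{GP} treat group actions. These papers all use dynamical Toeplitz operators, and we do not reprove their refinements. For spectral windows of width comparable to $\lambda$, rather than to $1$, Herrmann, Hsiao, Marinescu and Shen \cite{HHMS} obtain expansions from the resolvent.

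The devices used below are borrowed. For $\Pi D\Pi$, equation \eqref{eq:ode} is Kato's parallel transport along a family of projections \cite{Ka}. In the line bundle setting, Foth and Uribe \cite{FU} and Ioos \cite{Io} quantize Hamiltonian flows by composing the pullback with such a transport. It is classical that $\Pi$ is pseudodifferential of type $(\frac12,\frac12)$, and Lemma~\ref{lem:smooth} is an elementary form of the contact invariance of the Heisenberg calculus \cite{BGr}. Measuring operators by iterated commutators goes back to Beals \cite{Be}. The idea that a short-time expansion suffices, once powers of $t$ gain regularity, is familiar from Ivrii's work on Weyl's law \cite{Iv}. The contribution of this paper is to combine these into a proof of the two theorems.

\section{Analysis on Grauert tube boundaries}\label{sec:background}

This section lists the results that we quote. Put $n=m-1$, so that $\dim X=2n+1$. We write $W^k$ for the $L^2$ Sobolev space of order $k$ and $\|\cdot\|_k$ for its norm.

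\subsection{Contact structure and phase function}

The function $\rho$ is real analytic and strictly plurisubharmonic \cite{GS,LS}. We give $X$ the contact form $\alpha=\frac1i\partial\rho|_{TX}$ and the volume form $\alpha\wedge(d\alpha)^n$. The field $\Xi$ is characterized by
\[
\alpha(\Xi)=\tau,\qquad d\alpha(\Xi,\cdot)=0;
\]
this fixes the direction of the flow so that $\Pi D\Pi$ is bounded below. Thus $G^t$ preserves $\alpha$ and the volume, and $e^{itD}F=F\circ G^t$.

Let $\rho(x,\bar y)$ be the polarization of $\rho$. Near the diagonal of $X\times X$ put $\psi(x,y)=\frac1i(\rho(x,\bar y)-\tau^2)$. Taylor's formula and strict plurisubharmonicity give
\begin{equation}\label{eq:phase}
\psi(x,x)=0,\qquad d_x\psi|_{y=x}=-d_y\psi|_{y=x}=\alpha_x,\qquad \Imp\psi(x,y)\ge c\operatorname{dist}(x,y)^2 .
\end{equation}

\subsection{Toeplitz operators and their kernels}

A Toeplitz operator of order $d$ is an operator $A=\Pi Q\Pi$, with $Q$ classical pseudodifferential of order $d$. Its symbol $\sigma_A(x)$ is the principal symbol of $Q$ at $(x,\alpha_x)$.

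\begin{Th}[Boutet de Monvel, Sj\"ostrand, Guillemin \cite{BS,Bo79,BG}]\label{th:toeplitz}\leavevmode
\begin{enumerate}
\item[(a)] A Toeplitz operator $A$ of order $d$ maps $W^k$ to $W^{k-d}$. Products of Toeplitz operators are Toeplitz; orders add and symbols multiply. If $\sigma_A=0$, then $A$ has order $d-1$. If $\sigma_A$ vanishes nowhere, then $A$ has a Toeplitz parametrix of order $-d$.
\item[(b)] The kernel of $A$ is smooth off the diagonal. Near the diagonal, modulo a smooth function,
\begin{equation}\label{eq:kernel}
A(x,y)=\int_1^\infty e^{is\psi(x,y)}\,s^{n+d}\,a(x,y,1/s)\,ds,
\end{equation}
where $a$ is smooth up to $1/s=0$ and $a(x,x,0)=\frac{C_m}{2\pi}\sigma_A(x)$.
\end{enumerate}
\end{Th}

Smoothness in $1/s$ is another way of saying that the amplitude is a classical symbol. For a recent account of (b) see \cite[Section~3]{HS}, and for the constant see \cite[Section~1]{HHMS}.

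We also use the Calder\'on--Vaillancourt theorem \cite{CV}, in its Sobolev form: if a symbol on Euclidean space satisfies
\begin{equation}\label{eq:CV}
|\partial_x^\beta\partial_\xi^\gamma b(x,\xi)|\le C_{\beta\gamma}\langle\xi\rangle^{(|\beta|-|\gamma|-k)/2}\quad\text{for all }\beta,\gamma,
\end{equation}
then its quantization maps $W^l$ to $W^{l+k/2}$, with norm controlled by finitely many of the $C_{\beta\gamma}$.

\subsection{The Poisson operator}

The next result is needed only for Theorem~\ref{th:2}. Define $\pcal$ by $\pcal\varphi_j=e^{-\tau\lambda_j}\varphi_j^\Cx|_X$.

\begin{Th}[Boutet de Monvel \cite{Bo78}; see \cite{GS,Le,Z12}]\label{th:poisson}
For every $k$, the operator $\pcal$ is an isomorphism from $W^k(M)$ onto $\Pi W^{k+n/4}(X)$. The operators $\pcal\pcal^*$ and $\pcal\sqrt\Delta\,\pcal^*$ are Toeplitz, of orders $-n/2$ and $1-n/2$. The symbol of the first is positive, and the symbol of the second is $\tau$ times that of the first.
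\end{Th}

In the usual formulation, $\pcal$ is an elliptic Fourier integral operator adapted to the identification of $T^*M\setminus0$ with the cone spanned by $\alpha$, under which $\alpha$ has length $\tau$. The assertions about $\pcal\pcal^*$ and $\pcal\sqrt\Delta\,\pcal^*$ are the composition rule for such operators \cite[Appendix]{BG}.

\section{Heisenberg coordinates and rescaling}

Fix Heisenberg coordinates at $p$. From now on $Z=(\theta,u;\phi,v)$ ranges over a bounded set, and
\[
h=\lambda^{-1/2},\qquad x_h=(h^2\theta,hu),\qquad y_h=(h^2\phi,hv).
\]
For any smooth function of $(x_h,y_h)$, the Taylor coefficients at $h=0$ are polynomials in $Z$.

\begin{Lemma}\label{lem:phase}
The function $h^{-2}\psi(x_h,y_h)$ is smooth in $(h,Z)$ up to $h=0$, where it equals $\psi_0(Z)$.
\end{Lemma}

\begin{proof}
Give $z_0$ weight two and $u$ weight one, and compute modulo terms of weight at least three. Polarizing \eqref{eq:normalform} at the points $(z_0,u)$ and $(w_0,v)$ gives $i\psi\equiv\frac i2(z_0-\bar w_0)+u\cdot\bar v$. On $X$, the same formula gives $z_0\equiv\theta+i|u|^2$ and $w_0\equiv\phi+i|v|^2$. Hence the smooth function $\psi(x_h,y_h)$ equals $h^2\psi_0(Z)+O(h^3)$.
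\end{proof}

\section{Proof of main results}

Both theorems are cases of the following statement.

\begin{Prop}\label{prop:main}
Let $T$ and $S$ be Toeplitz operators of orders $1$ and $d\le0$, with $\sigma_T=\tau$. Let $U(t)$ be operators, bounded on $W^k$ locally uniformly in $t$ for each $k\in\Z$, such that $U(t)F$ is smooth on $\R\times X$ for smooth $F$ and
\[
U'=iTU,\qquad U(0)=S,\qquad \Pi U=U.
\]
Let $\hat\chi\in C_c^\infty(\R)$ satisfy \eqref{eq:noperiod}, and put $K_\lambda=\int\hat\chi(t)e^{-it\lambda}U(t)\,dt$ and $\nu=n+d$. Then there are polynomials $Q_j$ such that, as $h\to0$,
\begin{equation}\label{eq:expansion}
\lambda^{-\nu}K_\lambda(x_h,y_h)\sim e^{i\psi_0(Z)/\tau}\sum_{j\ge0}h^jQ_j(Z),\qquad Q_0=\frac{C_m\,\hat\chi(0)\,\sigma_S(p)}{\tau^{\nu+1}},
\end{equation}
in every $C^l$ norm on bounded sets.
\end{Prop}

We first show that $V(t)=e^{-itD}U(t)$ is a smooth curve in a Banach algebra and deduce that its Taylor remainder contributes little to $K_\lambda$. We then compute the contribution of the Taylor polynomial.

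\subsection{Taylor expansion in time}

The proposition is linear in $\hat\chi$. By a partition of unity we may therefore assume that, if $p$ is periodic, the diameter of $\supp\hat\chi$ is less than its least period. By \eqref{eq:noperiod}, the map $t\mapsto G^tp$ is then injective on the compact set $J=\supp\hat\chi\cup\{0\}$. So $(t,x')\mapsto G^tx'$, with $x'$ in a hypersurface through $p$ transverse to $\Xi$, is a diffeomorphism near $J\times\{p\}$. Cutting off its time coordinate gives $f\in C^\infty(X)$ with
\begin{equation}\label{eq:clock}
f(p)=0,\qquad f(G^tx)=f(x)+t\quad\text{for $t\in J$ and $x$ near $p$}.
\end{equation}

Write $\ad_fA=fA-Af$; this multiplies the kernel of $A$ by $f(x)-f(y)$. Fix $N\ge1$, and let $\acal$ be the Banach space of operators on $L^2(X)$ for which
\[
\|A\|_\acal=\sum_{j,k\ge0,\ j+k\le N}\|\ad_f^kA\|_{W^{j/2}\to W^{(j+k)/2}}<\infty .
\]
Since $\ad_f$ is a derivation, $\|AB\|_\acal\le C\|A\|_\acal\|B\|_\acal$.

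\begin{Lemma}\label{lem:smooth}
If $A$ is a Toeplitz operator of order at most $0$, then $A_t=e^{-itD}Ae^{itD}$ is a $C^\infty$ curve in $\acal$.
\end{Lemma}

\begin{proof}
Let $t$ range over a bounded interval. The kernel of $A_t$ is $A(G^{-t}x,G^{-t}y)$. Kernels that are smooth in $(t,x,y)$ are harmless, so we may cut off near the diagonal in a coordinate chart and write $y=x-w$. As the flow preserves $\alpha$, \eqref{eq:phase} gives
\[
\psi(G^{-t}x,G^{-t}y)=\alpha_x\cdot w+q(t,x,w),\qquad q=O(|w|^2),\quad\Imp q\ge c|w|^2 .
\]
The point is that the linear term does not depend on $t$.

Put $\zeta=\sqrt s\,w$. Uniformly for $s\ge1$, the functions $sq$ and $\sqrt s\,(f(x)-f(y))$ and all their derivatives in $(t,x,\zeta)$ grow at most polynomially in $\zeta$, while $|e^{isq}|\le e^{-c|\zeta|^2}$. By \eqref{eq:kernel}, the kernel of $\ad_f^kA_t$ is therefore
\[
\int_1^\infty e^{is\alpha_x\cdot w}\,s^{n-k/2}\,\Gamma_s(t,x,\sqrt s\,w)\,ds,
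\]
where $\Gamma_s(t,x,\cdot)$ and each of its derivatives in $(t,x)$ stay bounded in Schwartz space. Taking the Fourier transform in $w\in\R^{2n+1}$, we find that the full symbol of $\ad_f^kA_t$ is
\[
b(t,x,\xi)=\int_1^\infty s^{-k/2}\,\hat\Gamma_s\Big(t,x,\frac{\xi-s\alpha_x}{\sqrt s}\Big)\frac{ds}{\sqrt s}.
\]
With $s_0=|\xi|/|\alpha_x|$, the last argument has length at least $|\alpha_x|\,|\sqrt s-\sqrt{s_0}|$. Hence, for large $L$,
\[
|\partial_t^j\partial_x^\beta\partial_\xi^\gamma b|\le C\int_1^\infty\frac{s^{(|\beta|-|\gamma|-k)/2}}{\langle\sqrt s-\sqrt{s_0}\rangle^{L}}\,d\sqrt s\le C'\langle\xi\rangle^{(|\beta|-|\gamma|-k)/2}.
\]
Thus every $t$-derivative of $b$ satisfies \eqref{eq:CV}, which proves the lemma.
\end{proof}

Write $T=\Pi D\Pi+B$, with $B$ Toeplitz of order $0$. Since $\Pi U=U$, we have $(T-D)U=([\Pi,D]+B)U$. Also $\Pi_t'=i[\Pi_t,D]$. So $V(t)=e^{-itD}U(t)$ satisfies, on smooth functions,
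\begin{equation}\label{eq:ode}
V'(t)=(\Pi_t'+iB_t)\,V(t),\qquad V(0)=S.
\end{equation}
By Lemma~\ref{lem:smooth}, this is a linear ordinary differential equation in $\acal$ with smooth coefficient. It has a smooth solution $\R\to\acal$, and this solution is $V$ by uniqueness for the same equation in $L^2$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
V(t)=\sum_{j<N}t^jV_j+t^NY(t),\qquad V_j=\frac{i^j}{j!}\sum_{k=0}^j\binom jk(-D)^{j-k}T^kS,
\end{equation}
with $Y\in C^\infty(\R,\acal)$. Accordingly $K_\lambda=L_\lambda+E_\lambda$, where
\[
L_\lambda=\sum_{j<N}\int\hat\chi(t)e^{-it\lambda}\,t^je^{itD}V_j\,dt,\qquad
E_\lambda=\int\hat\chi(t)e^{-it\lambda}\,t^Ne^{itD}Y(t)\,dt.
\]

\begin{Lemma}\label{lem:remainder}
If $F_1,F_2\in L^2(X)$ are supported within distance $O(h)$ of $p$, then $|\langle E_\lambda F_1,F_2\rangle|\le Ch^{N-1}\|F_1\|_0\|F_2\|_0$.
\end{Lemma}

\begin{proof}
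The kernel of $e^{itD}Y(t)$ is $Y(t)(G^tx,y)$. For $x$ near $p$ and $t\in J$, \eqref{eq:clock} gives
\[
t=\big(f(G^tx)-f(y)\big)-f(x)+f(y).
\]
Expanding $t^N$, we may replace $E_\lambda$ by a linear combination of the operators
\[
f^a\bigg(\int\hat\chi(t)e^{-it\lambda}\,e^{itD}\ad_f^kY(t)\,dt\bigg)f^b,\qquad a+b+k=N.
\]
The family $\ad_f^kY(t)\colon L^2\to W^{k/2}$ is smooth, and each $t$-derivative of $e^{itD}$ costs one Sobolev order. We can therefore integrate by parts $\lfloor k/2\rfloor$ times in $t$, so the integral has norm $O(\lambda^{-\lfloor k/2\rfloor})=O(h^{k-1})$ on $L^2$. Finally, $f=O(h)$ on the supports of $F_1$ and $F_2$.
\end{proof}

\subsection{Contribution of the Taylor polynomial}

\begin{Lemma}\label{lem:main}
The function $\lambda^{-\nu}L_\lambda(x_h,y_h)$ has an expansion of the form \eqref{eq:expansion}, with the stated $Q_0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:taylor} and Theorem~\ref{th:toeplitz}, the kernel of $V_j$ has the form \eqref{eq:kernel}, with an amplitude $s^{\nu+j}a_j(x,y,1/s)$. Each factor $T$ multiplies the leading coefficient on the diagonal by $\sigma_T=\tau$, and each factor $D$ multiplies it by $\alpha(\Xi)=\tau$. The binomial theorem gives
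\begin{equation}\label{eq:leading}
a_0(p,p,0)=\frac{C_m}{2\pi}\sigma_S(p),\qquad a_j(p,p,0)=0\quad(j\ge1).
\end{equation}

Let $x,y$ be close to $p$. By \eqref{eq:noperiod}, $V_j(G^tx,y)$ is smooth for $t\in\supp\hat\chi$ away from $0$, so these times contribute $O(\lambda^{-\infty})$, with all derivatives. We may thus assume $\supp\hat\chi$ so close to $0$ that $|\partial_t\psi(G^tx,y)-\tau|\le\tau/4$ on an interval containing $0$ and $\supp\hat\chi$. The $t$-derivative of the phase $s\psi(G^tx,y)-t\lambda$ then has modulus at least $c(s+\lambda)$, unless $s/\lambda\in[\frac1{2\tau},\frac2\tau]$. Choose $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on this interval. By integration by parts in $t$, inserting $\eta(s/\lambda)$ produces another such negligible error.

Now substitute $t=h^2r$ and replace $s$ by $s/h^2$. Up to $O(h^\infty)$, the function $\lambda^{-\nu}L_\lambda(x_h,y_h)$ becomes
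\[
I(h,Z)=\int_\R\bigg(\int_0^\infty e^{i(s\Psi-r)}\,\omega\,ds\bigg)dr,
\]
where
\[
\Psi=h^{-2}\psi(G^{h^2r}x_h,y_h),\qquad
\omega=\eta(s)\,\hat\chi(h^2r)\sum_{j<N}r^js^{\nu+j}a_j\big(G^{h^2r}x_h,y_h,h^2/s\big).
\]

We claim that $I$ is smooth up to $h=0$. Write $\psi(G^tx,y)=\psi(x,y)+t\,\ell(t,x,y)$, with $\ell$ smooth, $|\ell-\tau|\le\tau/4$ and $\ell(0,p,p)=\tau$. Then
\[
\Psi=h^{-2}\psi(x_h,y_h)+r\,\ell(h^2r,x_h,y_h).
\]
By Lemma~\ref{lem:phase}, $\Psi$ is smooth up to $h=0$, where it equals $\psi_0+\tau r$. On the support of $\omega$ we have $\Imp\Psi\ge0$ and $|\Psi|\ge\frac34\tau|r|-C$. Any derivative of $e^{is\Psi}\omega$ in $(h,Z)$ has the form $e^{is\Psi}\tilde\omega$, where $\partial_s^k\tilde\omega=O(\langle r\rangle^{k_0})$ for all $k$, with $k_0$ independent of $k$. Integration by parts in $s$ shows that the inner integral and all its derivatives in $(h,Z)$ are $O(\langle r\rangle^{-\infty})$, uniformly. This proves the claim.

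The required expansion is the Taylor series of $I$ at $h=0$. By the chain rule, $\partial_h^k(e^{is\Psi}\omega)$ at $h=0$ is $e^{is(\psi_0+\tau r)}$ times a polynomial in $(r,Z)$ with coefficients $g(s)\in C_c^\infty(0,\infty)$. Fourier inversion gives
\[
\int_\R\int_0^\infty e^{ir(\tau s-1)}\,r^l\,e^{is\psi_0}g(s)\,ds\,dr
=\frac{2\pi}\tau\Big(\frac i\tau\partial_s\Big)^l\big(e^{is\psi_0}g(s)\big)\Big|_{s=1/\tau}.
\]
So $\partial_h^kI(0,Z)$ is $e^{i\psi_0/\tau}$ times a polynomial in $Z$. At $h=0$ we have $\omega=\frac{C_m}{2\pi}\hat\chi(0)\sigma_S(p)\,\eta(s)s^\nu$ by \eqref{eq:leading}, which gives the value of $Q_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

It remains to turn Lemma~\ref{lem:remainder} into a bound on the kernel of $E_\lambda$ and its derivatives, which we do by interpolation. For $\kappa\in C_c^\infty(\R\times\Cx^n)$, put
\[
e_h(Z)=\kappa(\theta,u)\,\kappa(\phi,v)\,E_\lambda(x_h,y_h),\qquad Z\in\R^{4m-2}.
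\]
Each value of the Fourier transform of $e_h$ is a pairing $\langle E_\lambda F_1,F_2\rangle$ as in Lemma~\ref{lem:remainder}. Here the $F_i$ have size $O(h^{-2m})$ on sets of volume $O(h^{2m})$, so $\|F_i\|_0=O(h^{-m})$. The Fourier transform is therefore uniformly $O(h^{N-1-2m})$, and so is $\|e_h\|_{-2m}$.

On the other hand, $U'=iTU$ gives
\[
T^{2l}K_\lambda=\int(i\partial_t)^{2l}\big(\hat\chi(t)e^{-it\lambda}\big)\,U(t)\,dt,
\]
which has norm $O(\lambda^{2l})$ on $W^{-l}$. Since $T$ has a parametrix and $\Pi K_\lambda=K_\lambda$, the norm of $K_\lambda\colon W^{-l}\to W^l$ is $O(\lambda^{2l})$. So every derivative of the kernel of $K_\lambda$ grows at most polynomially in $\lambda$. By Lemma~\ref{lem:main}, every $Z$-derivative of $L_\lambda(x_h,y_h)$ is $O(\lambda^\nu)$. Hence $\|e_h\|_{2l+2m}=O(h^{-c_l})$, with an exponent $c_l$ that does not depend on $N$. By the Cauchy--Schwarz inequality,
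\[
\|e_h\|_l^2\le\|e_h\|_{-2m}\,\|e_h\|_{2l+2m}=O\big(h^{N-1-2m-c_l}\big).
\]

By Sobolev embedding, $e_h$ is thus smaller than any prescribed power of $h$ in any prescribed $C^l$ norm, once $N$ is large. Lemma~\ref{lem:main} now gives \eqref{eq:expansion} to any prescribed order. By uniqueness of asymptotic expansions, each $Q_j$ is independent of $N$ for large $N$. \qed

\subsection{Proof of Theorem~\ref{th:1}}

Take $T=\Pi D\Pi$, $S=\Pi$ and $U(t)=e^{itT}\Pi$. By ellipticity, $T$ is self-adjoint on $H^2(X)$ and the domain of $T^k$ is $\Pi W^k$. Hence $U(t)$ is uniformly bounded on $W^k$ for $k\ge0$, and by duality for $k<0$, and $U(t)F$ is smooth when $F$ is. Proposition~\ref{prop:main} applies with $\nu=m-1$ and $Q_0=C_m\tau^{-m}$. Dividing \eqref{eq:expansion} by the nowhere vanishing function $Q_0e^{i\psi_0/\tau}$ gives the theorem. \qed

\subsection{Proof of Theorem~\ref{th:2}}

Take $S=\pcal\pcal^*$ and $U(t)=\pcal e^{it\sqrt\Delta}\pcal^*$, so that $K_\lambda=P_{\chi,\lambda}$. By Theorem~\ref{th:poisson}, $U(t)$ has the required mapping properties, and $S$ is an elliptic Toeplitz operator that is invertible on CR functions. Its inverse differs from a parametrix by a smoothing operator and so is Toeplitz. Hence $T=\pcal\sqrt\Delta\,\pcal^*S^{-1}$ is Toeplitz of order $1$, with $\sigma_T=\tau$. Since $T\pcal=\pcal\sqrt\Delta$, we have $U'=iTU$. Proposition~\ref{prop:main}, with $\nu=\frac{m-1}2$, gives the theorem with $C=C_m\tau^{\frac{m-1}2}\sigma_S(p)$. \qed

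\begin{Rem}\label{rem:constant}
The notation of \cite{CR1}, and the value announced in the arXiv version of \cite{Pa}, suggest that this constant does not depend on $p$. In general it does. On $S^3\times S^1$, let $p$ correspond to a covector whose two components have lengths $a$ and $b$, with $a^2+b^2=\tau^2$. The addition theorem on $S^3$ gives
\[
P_{\chi,\lambda}(p,p)=\frac1{4\pi^3}\sum_{l\ge1,\ k\in\Z}\chi(\lambda_{lk}-\lambda)\,e^{-2\tau\lambda_{lk}+2kb}\,\frac{l\sinh2la}{\sinh2a},\qquad\lambda_{lk}^2=l^2+k^2-1 .
\]
When $\hat\chi$ has small support, Poisson summation and Laplace's method give the leading term $\frac{2a}{\sinh2a}\big(\frac\lambda{4\pi\tau}\big)^{3/2}$. This remark is not used in the proofs.
\end{Rem}

\end{document}
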